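# The density of uncyclic matrices: the Glasby–Praeger conjecture and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(n,q)$ be the proportion of $n\times n$ matrices over $\mathbb F_q$ that have no nonzero cyclic primary component. We prove the conjecture of Glasby and Praeger that $p(n,q)\le q^{-n-1}(1+\frac1{2q})^n$. We also give an asymptotic formula for $p(n,q)$ that is uniform in $q$. For fixed $q$, it shows that $\log(q^np(n,q))$ is asymptotic to $n^{1/3}/\log n$ times an explicit nonconstant periodic function of $\log n$. Finally, we find the asymptotics of the same proportion in every proper irreducible subalgebra.

## 1. Introduction

A matrix $X\in \mathrm M(n,q)$ is *$f$-cyclic*, or *primary cyclic*, if the $\mathbb F_q[X]$-module $\mathbb F_q^n$ has a nonzero cyclic primary component. Otherwise it is *uncyclic*. Primary cyclic matrices are the ones used in the Holt–Rees Meat-axe irreducibility test [HR]. Let $p(n,q)$ be the proportion of uncyclic matrices in $\mathrm M(n,q)$.

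### Previous results

The best bounds I know of are due to Glasby and Praeger [GP, Theorem 2]. For $n\ge3$,
$$
q^{-n-1}\Big(1+\frac{n-1}{2q}-\frac1{q^3}\Big)<p(n,q)<
\begin{cases}
0.915\,(0.983)^n,& q=2,\\
0.52\,(0.53)^n,& q=3,\\
2q^{-n-1}(1+q^{-1}+2q^{-2})^n,& q\ge4.
\end{cases}
$$
They also replace the leading factor $2$ by a function of the form $1+O(1/q)$. For every $q$ the upper and lower bounds differ by a factor exponential in $n$. They conjectured [GP, Conjecture 3] that
$$
p(n,q)\le \frac1q\Big(\frac1q+\frac1{2q^2}\Big)^n\qquad\text{for all } n\ge1 \text{ and all } q. \tag{1}
$$
They proved (1) by computer for $n\le37$ and all $q$ [GP, Proposition 8].

The proper irreducible subalgebras of $\mathrm M(n,q)$ are the conjugates of $\mathrm M(c,q^b)$, where $n=bc$ and $b\ge2$. Let $p_b(c,q)$ be the proportion of elements of $\mathrm M(c,q^b)$ that are uncyclic as elements of $\mathrm M(n,q)$. Following earlier estimates in [HR, NP], Corr and Praeger [CP] gave a lower bound for $1-p_b(c,q)$. Its limit as $c\to\infty$ is close to $1-e^{-1}$ when $q^b$ is large. Corr, Popiel and Praeger [CPP] gave the lower bound $\log2-O(c^{-1}+q^{-b/2})$. For fixed $q$ and $b$, these bounds do not tend to $1$.

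### New results

Put
$$
B(x)=\sum_{j\ge0}\frac{x^j}{j!\,(j+1)!},\qquad K_2=20,\quad K_3=6,\quad K_q=1+\frac4q+\frac{20}{q^2}\quad(q\ge4).
$$

**Theorem 1.** (a) *The Glasby–Praeger conjecture (1) is true.*

(b) *For all $n\ge2$ and all $q$,*
$$
\Big(1-\frac3q-\frac n{2q^2}\Big)B(n/q)\ \le\ q^{n+1}p(n,q)\ \le\ K_q\,B(n/q)\ \le\ K_q\,e^{2\sqrt{4+n/q}-4}.
$$

In particular, $p(n,q)\sim q^{-n-1}B(n/q)$ when $q\to\infty$ with $2\le n=o(q^2)$. We prove (a) for $n\ge38$ and quote [GP, Proposition 8] for $n\le37$. Nothing else in this paper depends on that computation.

For $0<x\le\frac12$ and $1\le m\le\infty$, define
$$
\omega_m(x)=\prod_{i=1}^m(1-x^i),\qquad a_m(x)=\frac1{\omega_m(x)}-\frac1{1-x}.
$$
Write $\omega=\omega_\infty$, $a=a_\infty$ and $\omega_0=1$. Let $N_d$ be the number of monic irreducible polynomials of degree $d$ over $\mathbb F_q$, and put
$$
E(x)=\prod_{d\ge1}\Big(1+\frac{a(q^{-d})}{d}\,x\Big)^{N_d}=\sum_{k\ge0}e_kx^k,\qquad
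F_q(n)=\sum_{k\ge1}e_k\frac{n^{k-1}}{(k-1)!}.
$$

**Theorem 2.** *For all $n\ge2$ and all $q$, with an absolute implied constant,*
$$
p(n,q)=\omega(1/q)\,q^{-n}F_q(n)\,\big(1+O(n^{-1/3})\big).
$$

To describe the growth for fixed $q$, put
$$
h(y)=\sum_{j\in\mathbb Z}q^j\log(1+q^{-2j}y),\qquad H(\nu)=\min_{y>0}\Big(h(y)+\frac\nu y\Big),\qquad
\Psi_q(s)=3(\log q)\,q^{-s/3}H(q^s).
$$

**Theorem 3.** *For fixed $q$, as $n\to\infty$,*
$$
p(n,q)=q^{-n}\exp\left(\Psi_q(\log_qn)\,\frac{n^{1/3}}{\log n}+O_q\Big(\frac{n^{1/3}}{\log^2n}\Big)\right).
$$
*The function $\Psi_q$ is positive, continuous, $3$-periodic and not constant. It satisfies*
$$
\left|\frac{\Psi_q(s)}{9\,(\frac{\pi^2}4\log q)^{1/3}}-1\right|\le\varepsilon_q:=\sum_{k\ge1}\frac{\log q}{\pi k\cosh(\pi^2k/\log q)}.
$$

For example, $\varepsilon_2<3\cdot10^{-7}$, and $\Psi_2(s)=10.7629\ldots$ for every $s$.

**Theorem 4.** *Let $b\ge2$ and $n=bc$.*

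(a) *For all $b,c,q$, we have $p_b(c,q)\le q^{-n/2}e^{5\sqrt n}$.*

(b) *For fixed $q$ and $b$, there are real constants $\kappa>|\kappa'|$, with $\kappa'=0$ when $b$ is even, such that*
$$
p_b(c,q)=\big(\kappa+(-1)^c\kappa'+O_{q,b}(1/c)\big)\,c^{\lfloor b/2\rfloor-1}\,q^{-n/2}.
$$

Our starting point is the Kung–Stong cycle index, as in [GP, Section 3]. After rescaling, the coefficients of each factor of the generating function increase rapidly to a limit. Each factor is therefore close to a simple rational function, and this gives Theorems 1 and 2. The saddle-point, Mellin-transform and meromorphic-coefficient techniques of Sections 5 and 6 are standard; see [FS].

## 2. The product formula

Throughout, $t=1/q$. The letter $f$ denotes a monic irreducible polynomial over $\mathbb F_q$, and $d_f$ is its degree. We write $\preceq$ for coefficientwise inequality of power series.

Similarity classes in $\mathrm M(n,q)$ correspond to families of partitions $(\lambda_f)$ with $\sum_f d_f|\lambda_f|=n$. The $f$-primary component is nonzero and cyclic exactly when $\lambda_f$ has one part. Let $\operatorname{cent}(\lambda,r)$ be the order of the centralizer in $\mathrm{GL}(|\lambda|,r)$ of a nilpotent matrix of Jordan type $\lambda$. By [K, S] (see also [GP, Section 2]), the proportion of matrices in the class $(\lambda_f)$ is
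$$
\omega_n(t)\,q^{-n}\prod_f\frac{q^{d_f|\lambda_f|}}{\operatorname{cent}(\lambda_f,q^{d_f})}. \tag{2}
$$
There are $r^{m^2-m}$ nilpotent matrices in $\mathrm M(m,r)$ [FH], and $\operatorname{cent}((m),r)=r^m-r^{m-1}$. Hence, for $m\ge1$,
$$
\sum_{|\lambda|=m}\frac{r^m}{\operatorname{cent}(\lambda,r)}=\frac1{\omega_m(1/r)},\qquad
\frac{r^m}{\operatorname{cent}((m),r)}=\frac1{1-1/r}. \tag{3}
$$
Summing (2) over the uncyclic classes gives a rescaled form of [GP, Proposition 5]:
$$
p(n,q)=\omega_n(t)\,q^{-n}u_n,\qquad
\sum_{n\ge0}u_nz^n=\prod_f\Big(1+\sum_{m\ge2}a_m(t^{d_f})z^{md_f}\Big). \tag{4}
$$

Define $\eta=q\sum_{d\ge2}N_d\,a(t^d)$.

**Lemma 5.** *Let $0<x\le\frac12$ and $m\ge2$.*

1. *$a_m(x)=\sum_{i=2}^m x^i/\omega_i(x)$. In particular, $a_m(x)$ increases with $m$ and is at least $x^2$.*
2. *$\omega_m(x)a_m(x)\le x^2(1+x+x^2)$.*
3. *$\omega(x)\ge1-x-x^2$, and $a(x)\le \dfrac{x^2}{(1-x)(1-x-x^2)}\le8x^2$.*
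4. *If $q=2$ then $\eta\le\frac25$. If $q\ge3$ then $\eta\le\dfrac{t(2-t)}{4(1-t)}\le\frac58t$. In all cases $\eta\le t$.*

*Proof.* Part 1 is a telescoping sum. For part 2,
$$
\omega_m(x)a_m(x)=1-\prod_{i=2}^m(1-x^i)\le1-(1-x^2)\Big(1-\frac{x^3}{1-x}\Big)=x^2(1+x+x^2).
$$
Similarly $\omega(x)\ge(1-x)\big(1-\frac{x^2}{1-x}\big)=1-x-x^2$, which gives part 3.

For part 4, note that $N_d\le(q^d-q)/d$ for $d\ge2$, and that $(1-x)(1-x-x^2)\ge1-2x$. Hence
$$
N_d\,a(t^d)\le\frac{t^d}d\cdot\frac{1-t^{d-1}}{1-2t^d}\le\frac{t^d}d\qquad(d\ge2).
$$
For $q=2$ this gives $\eta\le2\log2-1<\frac25$. For $q\ge3$ we also have $(1-t)/(1-2t^2)\le1-t/6$. Using this for the term $d=2$,
$$
\eta\le\frac t2-\frac{t^2}{12}+\frac{t^2}3+\sum_{d\ge4}\frac{t^{d-1}}d\le\frac t2+\frac{t^2}{4(1-t)}=\frac{t(2-t)}{4(1-t)}\le\frac58t.\qquad\square
$$

## 3. Proof of Theorem 1

Fix $n\ge2$. Put $v_n=q^{n+1}p(n,q)$, $\omega_n=\omega_n(t)$ and $A=q^2a_n(t)\ge1$. Thus $v_n=q\,\omega_nu_n$.

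### A majorant

Let $y=z^2/(1-z)$. Up to degree $n$, the factor of (4) belonging to a linear $f$ is $\preceq1+t^2Ay$. Every other factor is $\preceq\exp(a(t^{d_f})y)$. Hence
$$u_n\le[z^n]\,(1+t^2Ay)^qe^{t\eta y}.$$
We expand
$$
(1+t^2Ay)^qe^{t\eta y}=\sum_{k\ge0}\beta_k\frac{(ty)^k}{k!},\qquad
\beta_k=\sum_{i=0}^k\binom ki\pi_i\,\eta^{k-i},\qquad \pi_i=A^i\prod_{l=0}^{i-1}(1-lt).
$$
Note that $\pi_i=0$ for $i>q$. Let $C_j=[z^n]y^{j+1}$. This equals $\binom{n-j-2}j$ if $n\ge2j+2$, and is $0$ otherwise. Then
$$
v_n\le\sum_{j\ge0}\omega_n\beta_{j+1}\,\frac{C_j\,t^j}{(j+1)!}. \tag{5}
$$

**Lemma 6.** *We have $\omega_n\beta_k\le K_q$ for all $k$. If $q\ge4$ and $\tau=(1+t/2)^3$, then also*
$$\omega_n\beta_1\le\tau,\qquad \omega_n\beta_2\le\tau\big(1+\tfrac83t\big).$$

*Proof.* Let $\beta^*=\max_i\pi_i(1-\eta)^{-i}$. By the binomial theorem, $\beta_k\le\beta^*$ for all $k$. Lemma 5 gives $\omega_nA\le1+t+t^2$.

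If $q=2$, only $i\le2$ matters, and $1\le A\le8$. So $\beta^*\le4A(1-\eta)^{-2}$, and $\omega_n\beta^*\le7\cdot\frac{25}9<20$.

If $q\ge3$, Lemma 5 gives $A(1-t)\le(1-t-t^2)^{-1}$ and $A(1-2t)\le1$. For $3\le l\le q$ it gives
$$A(1-lt)\le\frac{1-3t}{1-2t}\le1-t\le1-\eta.$$
Hence $\beta^*\le A(1-t-t^2)^{-1}(1-\eta)^{-3}$, and
$$
\omega_n\beta^*\le\phi(t):=\frac{1+t+t^2}{(1-t-t^2)(1-\frac58t)^3}.
$$
We have $\phi(\frac13)=\frac{13}5(\frac{24}{19})^3<6$ and $\phi(\frac14)=\frac{21}{11}(\frac{32}{27})^3<3.2$. The series $\phi(t)=1+\frac{31}8t+\cdots$ has nonnegative coefficients. So for $t\le\frac14$,
$$
\phi(t)\le1+\tfrac{31}8t+16\big(3.2-1-\tfrac{31}{32}\big)t^2\le1+4t+20t^2.
$$
This proves the first assertion.

Now let $q\ge4$. Since $\beta_1=A+\eta$ and $\omega_n\le1-t$,
$$
\omega_n\beta_1\le1+t+t^2+\tfrac14t(2-t)=1+\tfrac32t+\tfrac34t^2\le\tau.
$$
Also
$$\beta_2=(1-t)A^2+2A\eta+\eta^2\le\beta_1\big((1-t)A+(1+t)\eta\big).$$
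For $t\le\frac14$ we have $(1-t)A\le(1-t-t^2)^{-1}\le1+\frac{20}{11}t$ and $(1+t)\eta\le\frac{25}{32}t$. Finally, $\frac{20}{11}+\frac{25}{32}<\frac83$. $\square$

**Lemma 7.** *For $x\ge0$, $B(x)\le\exp(2\sqrt{x+4}-4)$.*

*Proof.* Comparing coefficients shows that $xB''+2B'=B$. Let $s=\sqrt{x+4}$ and $Y=e^{2s-4}$. Then
$$
xY''+2Y'-Y=\frac{(s-2)(3s-2)}{2s^3}\,Y\ge0.
$$
Hence $\big(x^2(Y'B-YB')\big)'=xB\,(xY''+2Y'-Y)\ge0$. It follows that $Y/B$ is nondecreasing, and it equals $1$ at $x=0$. $\square$

### Proof of (b)

Since $C_j\le n^j/j!$, the upper bounds follow from (5) and Lemmas 6 and 7.

For the lower bound, keep only the linear $f$ in (4) and use $a_m(t)\ge t^2$. With $x=n/q$,
$$
qu_n\ge q\,[z^n](1+t^2y)^q=\sum_{j\ge0}\frac{x^j}{j!\,(j+1)!}\cdot\prod_{l=0}^j(1-lt)\cdot\frac{j!\,C_j}{n^j}.
$$
The product over $l$ lies in $[0,1]$ and is at least $1-j(j+1)t/2$. The last factor equals $\prod_{i=j+2}^{2j+1}(1-i/n)$ if $n\ge2j+2$, and is $0$ otherwise. In both cases it lies in $[0,1]$ and is at least $1-3j(j+1)/(2n)$. Since
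$$\sum_{j\ge0} \frac{j(j+1)x^j}{j!\,(j+1)!}=xB(x),$$
we obtain
$$
qu_n\ge\Big(1-\frac n{2q^2}-\frac3{2q}\Big)B(x).
$$
The lower bound now follows from $\omega_n\ge1-t-t^2\ge1-\frac32t$.

### Proof of (a)

By [GP, Proposition 8] we may assume that $n\ge38$. Put $N=n-3\ge35$. Then $C_j\le\binom Nj$ for all $j$. We must show that $v_n\le(1+t/2)^{N+3}$.

*Case $q\ge4$.* Let $T_j=\binom Njt^j$. Since $t\le\frac14$,
$$K_q\le1+7t+8t^2\le(1+\tfrac32t)(1+\tfrac{11}2t)\le\tau(1+\tfrac{11}2t).$$
So (5) and Lemma 6 give
$$
\frac{v_n}\tau\le\sum_{j\ge0}\frac{T_j}{(j+1)!}+\frac43\,tT_1+\frac{11}2\sum_{j\ge2}\frac{tT_j}{(j+1)!}.
$$
For $j<N$ we have $tT_j=\frac{j+1}{N-j}T_{j+1}$. Hence
$$tT_1\le T_2/17,\qquad tT_2\le T_3/11,\qquad tT_3\le T_4/8.$$
For $j\ge4$ we use $tT_j\le T_j/4$. This yields
$$
\frac{v_n}\tau\le T_0+\frac{T_1}2+\Big(\frac16+\frac4{51}\Big)T_2+\Big(\frac1{24}+\frac1{12}\Big)T_3+\Big(\frac{19}{960}+\frac{11}{384}\Big)T_4+\sum_{j\ge5}\frac{19\,T_j}{8\,(j+1)!}.
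$$
For every $j$, the coefficient of $T_j$ is at most $2^{-j}$. Therefore $v_n\le\tau(1+t/2)^N$, as required.

*Case $q\in\{2,3\}$.* By (5) and Lemma 6, $v_n\le K_qB(Nt)$. By Lemma 7 it suffices to show that
$$
\log K_q+2\sqrt{Nt+4}-4\le(N+3)\log(1+t/2).
$$
At $N=35$ the two sides are as follows.

| $q$ | left side | right side |
|---|---|---|
| 2 | $<8.28$ | $>8.47$ |
| 3 | $<5.72$ | $>5.85$ |

For $N\ge35$, the derivative of the left side with respect to $N$ is
$$t/\sqrt{Nt+4}<t/3<\log(1+t/2).$$
So the inequality holds for all $N\ge35$. $\square$

## 4. Proof of Theorem 2

Put $\alpha_f=a(t^{d_f})/d_f$, so that $E(x)=\prod_f(1+\alpha_fx)$. By Lemma 5,
$$
\sum_fd_f\alpha_f\le8\sum_{d\ge1}t^d\le16t. \tag{6}
$$
In particular $E$ is entire and $F:=F_q(n)$ is finite. Also $F\ge e_1\ge q\,a(t)\ge t$.

Let $S$ range over the nonempty finite sets of monic irreducibles. Write $k=|S|$, let $d_1\le\dots\le d_k$ be the degrees of the members of $S$, and let $D=d_1+\dots+d_k$. Define
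$$
W(S)=\frac{n^{k-1}}{(k-1)!}\prod_{f\in S}\alpha_f,\qquad
u(S)=[z^n]\prod_{f\in S}\ \sum_{m\ge2}a_m(t^{d_f})z^{md_f}.
$$
Then $F=\sum_SW(S)$ and $u_n=\sum_Su(S)$. We compare the two sums term by term.

**Lemma 8.** *We have $0\le u(S)\le d_1W(S)$. If $d_1=1$, then $u(S)\ge(1-6kD/n)\,W(S)$.*

*Proof.* By Lemma 5(1),
$$
\sum_{m\ge2}a_m(x)z^m=\frac{a(x)\,\mathbb E z^{\xi}}{1-z},\qquad\text{where}\quad \mathbb P(\xi=m)=\frac{x^m}{\omega_m(x)\,a(x)}\quad(m\ge2).
$$
Consecutive probabilities have ratio $x/(1-x^{m+1})\le\frac47$. So $\mathbb E\xi\le2+\sum_jj(\frac47)^j<6$.

Take independent variables $\xi_i$ of this kind with $x=t^{d_i}$, and put $Z=\sum_i d_i\xi_i$. Then $Z\ge2D$ and $\mathbb EZ\le6D$. Moreover
$$
u(S)=\mathbb E\,R(n-Z)\cdot\prod_{i=1}^ka(t^{d_i}),
$$
where $R(m)$ is the number of solutions of $\sum_i d_ix_i=m$ in nonnegative integers.

We use the classical comparison of lattice points with volumes (cf. [B]). Let $m\ge0$, and put $\Delta=(k-1)!\,d_2\cdots d_k$. Then $R(m)$ is at most the number of lattice points in the simplex
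$$\Sigma_m=\Big\{(x_2,\dots,x_k)\in\mathbb R_{\ge0}^{k-1}:\ \sum_{i\ge2}d_ix_i\le m\Big\},$$
with equality if $d_1=1$. The cubes $x+[0,1)^{k-1}$ based at these lattice points cover $\Sigma_m$ and lie in $\Sigma_{m+D}$. Therefore
$$
R(m)\le(m+D)^{k-1}/\Delta,\qquad\text{and}\qquad R(m)\ge m^{k-1}/\Delta\ \text{ if }d_1=1.
$$
Both statements also hold for $k=1$, with $0^0=1$.

Since $Z\ge D$, we always have $R(n-Z)\le n^{k-1}/\Delta$. If $d_1=1$, then $R(n-Z)\ge(1-kZ/n)\,n^{k-1}/\Delta$. This follows from Bernoulli's inequality when $Z\le n$, and the right side is negative when $Z>n$. Taking expectations proves the lemma. $\square$

Now choose $S$ at random with probability $W(S)/F$. Lemma 8 gives
$$
\Big|\frac{u_n}F-1\Big|\le\frac6n\,\mathbb E[kD]+\mathbb E\big[d_1\mathbf 1_{d_1\ge2}\big]. \tag{7}
$$

**The first term.** If $f\notin S$, then $|S|\,W(S\cup\{f\})=n\alpha_fW(S)$. Summing over such $S$ gives
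$$
\mathbb E\big[(k-1)\mathbf 1_{f\in S}\big]\le n\alpha_f. \tag{8}
$$
Let $M=\mathbb E[(k-1)D]$, which is finite by (6) and (8). Since $D\ge k$, Cauchy–Schwarz gives $\mathbb E[k-1]\le\sqrt M$.

Put $r=n^{1/3}$. As $dN_d\le q^d$ and $a(x)\le8x^2$,
$$
\sum_{f:\ q^{d_f}\le r}d_f\le2r,\qquad \sum_{f:\ q^{d_f}>r}d_f\alpha_f\le\frac{16}r.
$$
Split $D$ according to these two ranges, and apply (8) to the second. This gives $M\le2r\sqrt M+16r^2$, so $\sqrt M\le6r$.

If $k\ge2$ then $k\le2(k-1)$. The sets with $k=1$ contribute $\sum_fd_f\alpha_f/F\le16$ to $\mathbb E[kD]$. Thus
$$
\mathbb E[k-1]\le6n^{1/3},\qquad \mathbb E[kD]\le72n^{2/3}+16. \tag{9}
$$

**The second term.** For each $S$ with $d_1\ge2$, fix a member $f\in S$ of degree $d_1$. For each pair $\{\ell,\ell'\}$ of distinct monic linear polynomials, put $S'=(S\setminus\{f\})\cup\{\ell,\ell'\}$. The definition of $W$ gives
$$
d_1W(S)=\frac{a(t^{d_f})}{n\,a(t)^2}\,(|S'|-1)\,W(S').
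$$
The pair $(f,S')$ determines both $S$ and $\{\ell,\ell'\}$. Summing over $S$ and $\{\ell,\ell'\}$, we get
$$
\binom q2\,\mathbb E\big[d_1\mathbf 1_{d_1\ge2}\big]\le\frac{t\eta}{n\,a(t)^2}\,\mathbb E[k-1].
$$
We have $t\eta\le t^2$ and $\binom q2a(t)^2\ge t^2/4$. So (9) gives $\mathbb E[d_1\mathbf 1_{d_1\ge2}]\le24n^{-2/3}$.

Substituting in (7),
$$|u_n/F-1|\le432n^{-1/3}+24n^{-2/3}+96n^{-1}.$$
Since $\omega_n(t)=\omega(t)(1+O(2^{-n}))$ uniformly in $q$, the theorem follows from (4). $\square$

## 5. Proof of Theorem 3

In this section $q$ is fixed, and implied constants may depend on it. Let $L=\log E$.

### Step 1: a saddle-point formula

The function $xL'(x)=\sum_f\alpha_fx/(1+\alpha_fx)$ increases from $0$ to $\infty$ on $(0,\infty)$. So $L(x)+n/x$ is convex in $\log x$, and it is minimized at the unique positive solution $x_n$ of $x^2L'(x)=n$. Put
$$
\rho_f=\frac{\alpha_fx_n}{1+\alpha_fx_n},\qquad \mu=\sum_f\rho_f=\frac n{x_n},\qquad \sigma^2=\mu+\sum_f\rho_f(1-\rho_f).
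$$
Then $\mu\le\sigma^2\le2\mu$. As $n\to\infty$ we have $x_n\to\infty$, and hence $\mu\to\infty$.

Let $U$ be a sum of independent Bernoulli variables with means $\rho_f$. Let $Y$ be an independent Poisson variable with mean $\mu$. Since $\mathbb P(U=k)=e_kx_n^k/E(x_n)$,
$$
F_q(n)=x_n^{-1}E(x_n)\,e^{n/x_n}\,\mathbb P(U-Y=1).
$$
The characteristic function of $U-Y$ is
$$\varphi(\theta)=e^{\mu(e^{-i\theta}-1)}\prod_f\big(1+\rho_f(e^{i\theta}-1)\big).$$
For $|\theta|\le\frac12$, Taylor expansion gives $\log\varphi(\theta)=-\sigma^2\theta^2/2+O(\mu|\theta|^3)$. For $|\theta|\le\pi$ we have
$$|\varphi(\theta)|\le e^{-\mu(1-\cos\theta)}\le e^{-\sigma^2\theta^2/\pi^2}.$$
By Fourier inversion and dominated convergence,
$$
\sigma\,\mathbb P(U-Y=1)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\varphi(v/\sigma)e^{-iv/\sigma}\,dv\ \longrightarrow\ \frac1{\sqrt{2\pi}}.
$$
Theorem 2 therefore gives
$$
p(n,q)\sim\omega(1/q)\,q^{-n}\,\frac{E(x_n)\,e^{n/x_n}}{x_n\sigma\sqrt{2\pi}}.
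$$
For large $n$, both $x_n$ and $\mu$ lie in $[1,n]$. Hence
$$
\log\big(q^np(n,q)\big)=\min_{x>0}\big(L(x)+n/x\big)+O(\log n). \tag{10}
$$

### Step 2: the size of $L$

Let $J\subset(0,\infty)$ be a compact interval. For $y\in J$,
$$
q^j\log(1+q^{-2j}y)=O\big((1+|j|)q^{-|j|}\big). \tag{11}
$$
So the series for $h$ converges locally uniformly, as does its termwise derivative. The function $h$ is positive, has positive derivative, and is convex in $\log y$. Shifting $j$ shows that $h(q^2y)=qh(y)$. Hence $h(y)\asymp\sqrt y$, and the minimum defining $H$ exists and is positive. It also follows that
$$H(q^3\nu)=qH(\nu).$$
As a minimum of affine functions, $H$ is concave and so continuous. Thus $\Psi_q$ is positive, continuous and $3$-periodic.

We claim that, for integers $m\to\infty$ and uniformly for $y\in J$,
$$
L(mq^{2m}y)=\frac{q^m}m\big(h(y)+O(1/m)\big). \tag{12}
$$
The left side equals $\sum_dN_d\log\big(1+mq^{2m}y\,a(t^d)/d\big)$. Each term with $d<m/2$ is $O(mq^d)$. Each term with $d>3m/2$ is $O(mq^{2m-d})$. So these two ranges contribute $O(mq^{m/2})$ in total.

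Now let $d=m+j$ with $|j|\le m/2$. We have $N_d=\frac{q^d}d(1+O(q^{-d/2}))$ and $a(t^d)=t^{2d}(1+O(t^d))$. Therefore
$$
N_d=\frac{q^m}m\,q^j\Big(1+O\Big(\frac{1+|j|}m\Big)\Big),\qquad
\frac{mq^{2m}a(t^d)}d=q^{-2j}\Big(1+O\Big(\frac{1+|j|}m\Big)\Big).
$$
By concavity, $|\log(1+\lambda v)-\log(1+v)|\le|\lambda-1|\log(1+v)$ for all $\lambda,v>0$. So the $d$-th term equals
$$
\frac{q^m}m\,q^j\log(1+q^{-2j}y)\,\Big(1+O\Big(\frac{1+|j|}m\Big)\Big).
$$
Summing over $j$ and using (11) proves (12).

### Step 3: the minimum

Take $m=\lfloor\frac13\log_qn\rfloor$ and $\nu=nq^{-3m}\in[1,q^3)$. With $x=mq^{2m}y$, (12) gives
$$
mq^{-m}\big(L(x)+n/x\big)=h(y)+\nu/y+O(1/m)\qquad(y\in J).
$$
Choose $J\ni1$ so that, for all $\nu\in[1,q^3]$, the values of $h(y)+\nu/y$ at both endpoints of $J$ exceed its value at $y=1$ by at least $1$. Both $L(x)+n/x$ and $h(y)+\nu/y$ are convex in $\log y$. So for large $m$, both attain their global minima at points $y\in J$. Consequently
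$$
\min_{x>0}\big(L(x)+n/x\big)=\frac{q^m}m\big(H(\nu)+O(1/m)\big)=\frac{H(n)}m+O\Big(\frac{n^{1/3}}{\log^2n}\Big).
$$
We have $H(n)=O(n^{1/3})$ and $1/m=3\log q/\log n+O(1/\log^2n)$. The asymptotic formula of Theorem 3 now follows from (10).

### Step 4: the oscillation

The function
$$\chi(s)=q^{-s}h(q^{2s})=\sum_{j\in\mathbb Z}q^{j-s}\log(1+q^{2(s-j)})$$
is continuous and has period $1$. Put $s_k=\frac12+i\pi k/\log q$. Unfolding the sum and substituting $y=q^{2s}$, we find that its $k$-th Fourier coefficient is
$$
\widehat\chi(k)=\frac1{2\log q}\int_0^\infty\frac{\log(1+y)}{y^{1+s_k}}\,dy=\frac{\pi}{2s_k\sin(\pi s_k)\log q}.
$$
Here $\sin(\pi s_k)=\cosh(\pi^2k/\log q)$. Hence $\widehat\chi(0)=\pi/\log q$, and $\sum_{k\ne0}|\widehat\chi(k)|\le\varepsilon_q\,\widehat\chi(0)$. So $h(y)/\sqrt y$ lies between the two values $(1\pm\varepsilon_q)\pi/\log q$.

For $C>0$, the arithmetic–geometric mean inequality gives
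$$\min_{y>0}(C\sqrt y+\nu/y)=3(C^2\nu/4)^{1/3}.$$
The stated bound on $\Psi_q$ follows, because $(1+\varepsilon)^{2/3}\le1+\varepsilon$ for $\varepsilon\ge0$ and $(1-\varepsilon)^{2/3}\ge1-\varepsilon$ for $0\le\varepsilon<1$. If $\varepsilon_q\ge1$, the lower bound is trivial.

Finally, suppose that $\Psi_q$ is constant, so that $H(\nu)$ is a constant multiple of $\nu^{1/3}$. We always have $h(y)\ge H(\nu)-\nu/y$. By convexity in $\log y$, equality holds when $\nu=y^2h'(y)$. So $h(y)=\max_{\nu>0}(H(\nu)-\nu/y)$ is a constant multiple of $\sqrt y$. This contradicts $\widehat\chi(1)\ne0$. $\square$

## 6. Proof of Theorem 4

Let $Q=q^b$. Let $X\in\mathrm M(c,Q)$ have partitions $\lambda_g$, where $g$ ranges over the monic irreducibles over $\mathbb F_Q$. Each monic irreducible $f$ over $\mathbb F_q$ is the product of one orbit $\mathcal O$ of such $g$ under $\mathrm{Gal}(\mathbb F_Q/\mathbb F_q)$. We have $\ker f(X)=\bigoplus_{g\in\mathcal O}\ker g(X)$. So the number of cyclic summands of the $f$-primary component over $\mathbb F_q$ is
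$$
\frac{\dim_{\mathbb F_q}\ker f(X)}{\deg f}=\frac b{|\mathcal O|}\sum_{g\in\mathcal O}(\text{number of parts of }\lambda_g).
$$
This equals $1$ exactly when $|\mathcal O|=b$ and the partitions $\lambda_g$ with $g\in\mathcal O$ have one part in total. This criterion is due to Corr and Praeger [CP, Section 2].

Among the $g$ of degree $d$, let $s_d$ be the number that lie in orbits of size less than $b$. Let $r_d$ be the number of orbits of size $b$. Put
$$
P(x,\zeta)=\sum_{m\ge0}\frac{\zeta^m}{\omega_m(x)},\qquad
P^*(x,\zeta)=P(x,\zeta)^b-\frac{b\zeta}{(1-x)(1-\zeta)}.
$$
As a series in $\zeta$, $P^*$ has nonnegative coefficients, constant term $1$ and no linear term. Applying (2) and (3) over $\mathbb F_Q$ gives
$$
p_b(c,q)=\omega_c(1/Q)\,Q^{-c}\,[z^c]V(z), \tag{13}
$$
where
$$
V=\prod_{d\ge1}V_d,\qquad V_d(z)=P(Q^{-d},z^d)^{s_d}\,P^*(Q^{-d},z^d)^{r_d}.
$$

The orbit of $g$ has size less than $b$ exactly when the coefficients of $g$ lie in $\mathbb F_{q^e}$ for a proper divisor $e$ of $b$. Hence
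$$
s_d\le\sum_{1\le e\le b/2}\frac{q^{ed}}d\le\frac{2Q^{d/2}}d,\qquad r_d\le\frac{Q^d}{bd}. \tag{14}
$$
From now on put $w=Q^{1/2}z$.

### Proof of (a)

For $x\le\frac14$, Lemma 5 gives $1/\omega_m(x)\le\frac{16}{11}<\frac32$. So $P\preceq(1-\zeta)^{-3/2}$. Since $P^*$ has no linear term, it follows that
$$P^*\preceq(1-\zeta)^{-3b/2}-\tfrac32b\zeta.$$
Let $0<\zeta\le\frac12$. Then $-\log(1-\zeta)\le\zeta+\zeta^2$, so $\log P\le3\zeta$. Put $v=\frac32b(\zeta+\zeta^2)\le\frac94b\zeta$. Since $e^v-v\le e^{v^2}$ for $v\ge0$,
$$
P^*\le e^v-v+\tfrac32b\zeta^2\le\exp\big(v^2+\tfrac32b\zeta^2\big)\le\exp(6b^2\zeta^2).
$$
Take $w=e^{-s}$ with $s>0$, so that $0<z<\frac12$. By (14),
$$
\log V(z)\le\sum_{d\ge1}\frac{6w^d+6bw^{2d}}d\le\frac{6+3b}s\le\frac{6b}s.
$$
As $V$ has nonnegative coefficients, (13) gives
$$p_b(c,q)\le Q^{-c}z^{-c}V(z)\le Q^{-c/2}\exp(cs+6b/s).$$
Choosing $s=\sqrt{6b/c}$ makes the exponent $2\sqrt{6n}<5\sqrt n$.

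### Proof of (b)

Fix $q$ and $b$. Let $\delta_d=1$ if $b$ is even and $d$ is odd, and let $\delta_d=0$ otherwise. An irreducible polynomial over a finite field stays irreducible over the quadratic extension exactly when its degree is odd. The subfields $\mathbb F_{q^e}$ with $e\le b/3$ contribute $O(Q^{d/3})$ to $s_d$. Hence
$$
s_d=\delta_d\frac{Q^{d/2}}d+O(Q^{d/3}),\qquad r_d=\frac{Q^d}{bd}+O(Q^{d/2}).
$$
Fix $0<\rho<Q^{-1/3}$. For $|z|\le\rho$ and all large $d$,
$$
\begin{aligned}
\log P(Q^{-d},z^d)&=z^d+O(Q^{-d}\rho^d+\rho^{2d}),\\
\log P^*(Q^{-d},z^d)&=\binom b2z^{2d}+O(Q^{-d}\rho^{2d}+\rho^{3d}).
\end{aligned}
$$
Therefore
$$
\log V_d=\delta_d\frac{w^d}d+\frac{b-1}2\cdot\frac{w^{2d}}d+O\big((Q^{1/3}\rho)^d\big).
$$
Each $V_d$ is holomorphic for $|z|<1$. So the product
$$
G(w)=\prod_{d\ge1}V_d(Q^{-1/2}w)\exp\Big(-\delta_d\frac{w^d}d-\frac{b-1}2\cdot\frac{w^{2d}}d\Big)
$$
converges to a holomorphic function on $|w|<Q^{1/6}$. It is real for real $w$, and $G(1)>0$.

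Put $k=\lfloor b/2\rfloor$ and $k'=\lfloor(b-1)/2\rfloor$. For $|w|<1$, summing the logarithmic series gives
$$
V=\frac{G(w)}{(1-w)^k(1+w)^{k'}}.
$$
If $b$ is even then $k'=k-1$, and if $b$ is odd then $k'=k$. Subtracting the principal parts at $w=\pm1$ leaves a function holomorphic on a disc of radius greater than $1$. Hence
$$
[w^c]V=\frac{c^{k-1}}{2^{k'}(k-1)!}\Big(G(1)+\mathbf 1_{b\text{ odd}}\,(-1)^cG(-1)+O(1/c)\Big).
$$
By (13), $p_b(c,q)=\omega_c(1/Q)\,q^{-n/2}\,[w^c]V$. This gives the stated formula, with
$$
\kappa=\frac{\omega(1/Q)\,G(1)}{2^{k'}(k-1)!},\qquad \kappa'=\mathbf 1_{b\text{ odd}}\,\frac{\omega(1/Q)\,G(-1)}{2^{k'}(k-1)!}.
$$

It remains to show that $|G(-1)|<G(1)$ when $b$ is odd. In that case the exponential factors in $G$ are even functions of $w$. Each $V_d$ has nonnegative coefficients, so
$$|V_d(-Q^{-1/2})|\le V_d(Q^{-1/2}).$$
The inequality is strict for $d=1$, because $s_1\ge q$ makes both the constant and the linear coefficient of $V_1$ positive. $\square$
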